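\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\LH}{{\mathcal L}(H)}

\title[Intersections of spectral disks]{A short proof that intersections of spectral disks are complete $K$-spectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $n$ closed disks of the Riemann sphere are spectral sets for a bounded Hilbert space operator. Badea, Beckermann and Crouzeix showed that their intersection is a complete $K$-spectral set with $K\le n+n(n-1)/\sqrt3$. We give a short proof of this theorem, which also yields $K\le n+1$. No constant smaller than $n$ is valid for all configurations of $n$ disks.
\end{abstract}

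\maketitle

\section{Introduction and statement of the results}

Let $A\in\LH$ be a bounded operator on a complex Hilbert space $H\neq\{0\}$, and let $M_d$ be the algebra of $d\times d$ matrices with the operator norm. If $F=(f_{ij})$ is an $M_d$-valued function holomorphic near the spectrum $\sigma(A)$, the Riesz functional calculus defines an operator $F(A)=(f_{ij}(A))$ on $\C^d\otimes H$. The map $F\mapsto F(A)$ is linear, multiplicative, and continuous for uniform convergence near $\sigma(A)$. We write $\|F\|_X=\sup_{z\in X}\|F(z)\|$.

\medskip
\noindent{\bf Spectral sets and disks.}
A closed subset $X\supset\sigma(A)$ of the Riemann sphere $\overline\C$ is a \emph{complete $K$-spectral set} for $A$ if
\[
\|F(A)\|\le K\,\|F\|_X
\]
for every $d$ and every $M_d$-valued rational function $F$ without poles in $X$. It is \emph{$K$-spectral} if this holds for $d=1$, and \emph{spectral} if moreover $K=1$; see \cite{paul} for background. A \emph{closed disk of the sphere} is a set $D=\{z\in\overline\C:|\varphi(z)|\le1\}$, where $\varphi$ is a M\"obius map. If $D$ is spectral for $A$, then $\|\varphi(A)\|\le1$ by definition. The converse is von Neumann's inequality \cite{Neu}.

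\medskip
\noindent{\bf The problem.}
Badea, Beckermann and Crouzeix \cite[Theorem~1.1]{bbc} proved that an intersection of $n$ spectral disks is a complete $K$-spectral set, with
\begin{equation}\label{old}
K\le n+n(n-1)/\sqrt3 .
\end{equation}
They split $F(A)$ into a sum of Poisson integrals and a residual term, and most of their work goes into the latter. They move its contour to the edges of a Voronoi-type tessellation, reduce each edge to an annulus, a sector or a strip, and estimate an operator integral in each of these three cases. Our purpose is to do without this analysis.

\medskip
\noindent{\bf The main result.}
We prove the following statement, with no restriction on the relative position of the disks.

\begin{theorem}\label{main}
Let $D_1,\dots,D_n$ be closed disks of the Riemann sphere which are spectral sets for $A\in\LH$. Then $X=D_1\cap\dots\cap D_n$ is a complete $K$-spectral set for $A$, with $K=1$ if $n=1$, and $K=n+1$ if $n\ge2$.
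\end{theorem}

Since $n(n-1)>\sqrt3$ for $n\ge2$, this implies \eqref{old} for every $n$. It also confirms the expectation, expressed in \cite{bbc}, that \eqref{old} is far from optimal for large $n$. An example shows that little room is left.

\begin{theorem}\label{lower}
Let $n\ge2$ and $K<n$. There are a $2\times2$ matrix $A$ and $n$ closed disks of the sphere, all spectral for $A$, whose intersection is not $K$-spectral for $A$.
\end{theorem}

\medskip
\noindent{\bf Earlier work.}
The sum of Poisson integrals used below is the one introduced in \cite{bbc}. The idea of viewing the residual term as the adjoint of a holomorphic function of $A$, and of bounding it by means of the unknown constant itself, is due to Crouzeix and Palencia \cite{crpa}, who applied it to the numerical range. Identity \eqref{cube} below is a variant of the form given to their argument by Ransford and Schwenninger \cite{rasc}. The method was extended to annuli and to convex sets with circular holes by Crouzeix and Greenbaum \cite{cg19} and by Greenbaum and Wellen \cite{grwe}.

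The closest work is that of Tsikalas \cite{tsi}. For a matrix $A$, scalar functions, and a disk with $n-1$ disjoint interior holes, he obtains the constant $\frac12(n+\sqrt{n^2+4n-4})$, slightly below $n+1$. He uses the same positive kernels, together with an extremal function, a representing measure, and the boundary values of a Cauchy transform. Building on Lorist and Schwenninger \cite{losc}, Crouzeix and Greenbaum \cite{cg26} obtain scalar bounds which include $n+1$ for a disk with $n-1$ possibly overlapping holes. Their proof uses a commutation property that matrix-valued functions lack. For two disks, Putinar and Tsikalas \cite{puts} obtain the optimal complete bound $2$, by extending the method of \cite{oai}. We know of no earlier proof of the complete bound for all $n$ and all configurations other than that of \cite{bbc}.

Two simplifications allow us to reach this generality with less work. First, the holomorphic function behind the residual term is bounded by applying the operator estimate to the \emph{interior} points of the domain, so its boundary values are never needed. Second, we let the disks vary and work at a continuity point of a monotone function, which replaces extremal functions and approximation theorems.

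\medskip
\noindent{\bf Outline of the proof and plan of the paper.}
Let $\|F\|\le1$ on a slight enlargement of $X$. In Section~\ref{s2} we construct a holomorphic function $G$ such that $F(A)+G(A)^*$ is a sum of $n$ contractions and $\|G\|\le n+1$. In Section~\ref{s3} we deduce that the best constant satisfies $K^3\le nK^2+(n+1)K$, that is, $K\le n+1$. Section~\ref{s4} contains the example for Theorem~\ref{lower}.

\medskip
\noindent{\it Convention.}
In Sections~\ref{s2} and~\ref{s3} we write $D_j=\{|\varphi_j|\le1\}$ with M\"obius maps $\varphi_j$, so that $\sigma(A)\subset X$ and $\|\varphi_j(A)\|\le1$. Replacing $A$, $X$, $\varphi_j$, $F$ by $\varphi_1(A)$, $\varphi_1(X)$, $\varphi_j\circ\varphi_1^{-1}$, $F\circ\varphi_1^{-1}$ changes none of $\varphi_j(A)$, $F(A)$, $\|F\|_X$. We therefore assume that $\varphi_1(z)=z$. The sets
\[
\Omega_t=\{z:|\varphi_j(z)|<t\ \text{ for } j=1,\dots,n\},\qquad t>1,
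\]
are then bounded open neighborhoods of $X$ in $\C$. We have $\overline{\Omega_s}\subset\Omega_t$ for $s<t$, and the compact sets $\overline{\Omega_t}$ decrease to $X$ as $t\downarrow1$.

\section{Two lemmas on Poisson integrals}\label{s2}

The first lemma is classical; compare \cite[Corollary~2.3]{bbc}. For $B\in\LH$ with $\|B\|<1$, put
\[
P(\theta,B)=(I-e^{-i\theta}B)^{-1}+(I-e^{i\theta}B^*)^{-1}-I .
\]

\begin{lemma}\label{poisson}
If $E\subset[0,2\pi]$ is measurable and $U:E\to M_d$ is a measurable function with $\|U\|_E\le1$, then
\[
\Big\|\int_E U(\theta)\otimes P(\theta,B)\,\frac{d\theta}{2\pi}\Big\|\le1 .
\]
\end{lemma}

\begin{proof}
With $R=(I-e^{-i\theta}B)^{-1}$ we have $P=R(I-BB^*)R^*\ge0$, and the Neumann series of $R$ gives $\int_0^{2\pi}P\,\frac{d\theta}{2\pi}=I$. Since $U\otimes P=(I\otimes P^{1/2})(U\otimes I)(I\otimes P^{1/2})$, all unit vectors $x,y\in\C^d\otimes H$ satisfy
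\[
|\langle (U\otimes P)x,y\rangle|\le\tfrac12\langle(I\otimes P)x,x\rangle+\tfrac12\langle(I\otimes P)y,y\rangle .
\]
The right-hand side is nonnegative and has mean value $1$ on $[0,2\pi]$.
\end{proof}

\begin{lemma}\label{conj}
Let $s>1$, and let $F$ be an $M_d$-valued function holomorphic near $\overline{\Omega_s}$, with $\|F\|_{\Omega_s}\le1$. There is a holomorphic function $G:\Omega_s\to M_d$ such that
\[
\|F(A)+G(A)^*\|\le n\qquad\text{and}\qquad \|G\|_{\Omega_s}\le n+1 .
\]
If $n=1$, then one can take $G=0$.
\end{lemma}

\begin{proof}
The boundary of $\Omega_s$ consists of finitely many arcs of the circles $\{|\varphi_j|=s\}$ of the sphere. We orient them with $\Omega_s$ on the left; Cauchy's formula then holds on $\partial\Omega_s$, whether or not $\Omega_s$ is connected. Assign each arc to one index $j$ whose circle contains it, and let $\Gamma_j$ be the union, possibly empty, of the arcs assigned to $j$. For $\zeta\in\Gamma_j$ write $\varphi_j(\zeta)=se^{i\theta}$; the angle $\theta$ increases along $\Gamma_j$. For $z\in\Omega_s$ set
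\[
k_j(\zeta,z)=\Big(1-\frac{\varphi_j(z)}{\varphi_j(\zeta)}\Big)^{-1}.
\]
Let $c_j\zeta+e_j$ be the denominator of $\varphi_j(\zeta)$. As a function of $\zeta$, the difference $\varphi_j(\zeta)-\varphi_j(z)$ is a nonzero multiple of $(\zeta-z)/(c_j\zeta+e_j)$. Hence
\[
k_j(\zeta,z)\,\frac{d\theta}{2\pi}
=\frac1{2\pi i}\,\frac{\varphi_j'(\zeta)\,d\zeta}{\varphi_j(\zeta)-\varphi_j(z)}
=\frac1{2\pi i}\Big(\frac1{\zeta-z}-\frac{c_j}{c_j\zeta+e_j}\Big)d\zeta .
\]
The last fraction does not depend on $z$. By Cauchy's formula, there is thus a constant matrix $C$ such that
\begin{equation}\label{F}
F(z)=-C+\sum_{j=1}^n\int_{\Gamma_j}F(\zeta)\,k_j(\zeta,z)\,\frac{d\theta}{2\pi},\qquad z\in\Omega_s .
\end{equation}
Define a holomorphic function on $\Omega_s$ by
\begin{equation}\label{G}
G(z)=C^*+\sum_{j=1}^n\int_{\Gamma_j}F(\zeta)^*\,\big(k_j(\zeta,z)-1\big)\,\frac{d\theta}{2\pi}.
\end{equation}
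The Riemann sums of these integrals converge locally uniformly in $z$, so we may substitute $A$ for $z$ in \eqref{F} and \eqref{G}. Adding the first formula to the adjoint of the second, we get
\begin{equation}\label{sum}
F(A)+G(A)^*=\sum_{j=1}^n\int_{\Gamma_j}F(\zeta)\otimes P\big(\theta,\varphi_j(A)/s\big)\,\frac{d\theta}{2\pi}.
\end{equation}
By Lemma~\ref{poisson}, each of the $n$ terms has norm at most $1$, which is the first inequality.

Formula \eqref{sum} also holds with a point $z\in\Omega_s$ in place of $A$. Since $|\varphi_j(z)/s|<1$, Lemma~\ref{poisson} with $H=\C$ gives $\|F(z)+G(z)^*\|\le n$, and so $\|G(z)\|\le n+1$. If $n=1$, then $\Gamma_1$ is the whole circle $|\zeta|=s$. In that case Poisson's formula turns \eqref{sum} into $F(z)+G(z)^*=F(z)$, so $G=0$.
\end{proof}

\section{The upper bound: proof of Theorem~\ref{main}}\label{s3}

\begin{proof}[Proof of Theorem~\ref{main}]
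Fix $d$, and for $t>1$ let
\[
K(t)=\sup\big\{\|F(A)\| : F:\Omega_t\to M_d\ \text{holomorphic},\ \|F\|_{\Omega_t}\le1\big\}.
\]
This function is nonincreasing and at least $1$. It is finite, by Cauchy's formula for $F(A)$ on $\partial\Omega_s$ with $1<s<t$. A rational function $F$ without poles in $X$ is holomorphic in $\Omega_t$ for $t$ close to $1$, and $\|F\|_{\Omega_t}\to\|F\|_X$ as $t\downarrow1$. It therefore suffices to bound $K(t)$ for all $t>1$. If $n=1$, Lemma~\ref{conj} gives $K(t)\le1$ at once.

Let $n\ge2$ and $1<s<t$. Take $F$ as in the definition of $K(t)$, let $G$ be given by Lemma~\ref{conj}, and put $T=F(A)$ and $S=T+G(A)^*$. Then
\begin{equation}\label{cube}
TT^*T=TS^*T-(FGF)(A).
\end{equation}
Here $\|TT^*T\|=\|T\|^3$, $\|S\|\le n$ and $\|FGF\|_{\Omega_s}\le n+1$. Taking norms, and then the supremum over $F$, we obtain
\[
K(t)^3\le n\,K(t)^2+(n+1)\,K(s).
\]
If $K(\cdot)$ is continuous at $t$, letting $s\uparrow t$ gives $(K(t)+1)(K(t)-n-1)\le0$, that is, $K(t)\le n+1$. A monotone function has only countably many discontinuities, so there are such points $t$ arbitrarily close to $1$. By monotonicity, $K(t)\le n+1$ for all $t>1$.
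\end{proof}

\begin{rem}
The proof applies to every $F$ holomorphic in a neighborhood of $X$ in $\overline\C$. In particular, if $\infty$ is an isolated point of $X$, as for a triangle cut out by three half-planes, it may be removed from $X$: redefine $F$ to be $0$ near $\infty$.
\end{rem}

\begin{rem}
With one more step, the constant of \cite{tsi} can be recovered in the full generality of Theorem~\ref{main}. As $z\in\Omega_s$ tends to an interior point $\zeta$ of an arc of $\Gamma_j$, the $j$-th Poisson integral in \eqref{sum}, taken at $z$, tends to $F(\zeta)$. Thus $\limsup\|G(z)\|\le n-1$ at all but finitely many points of $\partial\Omega_s$. The maximum principle for bounded holomorphic functions allows finitely many exceptional boundary points, so $\|G\|_{\Omega_s}\le n-1$. The argument above then gives $K^2\le nK+n-1$, whence $K\le\frac12(n+\sqrt{n^2+4n-4})$.
\end{rem}

\section{Small holes: proof of Theorem~\ref{lower}}\label{s4}

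We test on a $2\times2$ Jordan block, as is done for the annulus in \cite{bbc}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\omega_1,\dots,\omega_n$ be the $n$-th roots of unity and let $\delta$ be the least distance between two of them. For $0<r<\delta/2$ put
\[
D_j=\{z\in\overline\C:|z-\omega_j|\ge r\},\qquad
A=\begin{pmatrix}0&r^{-1}-1\\0&0\end{pmatrix},\qquad
f(z)=\sum_{j=1}^n\frac{r\,\omega_j^2}{\omega_j-z}.
\]
The matrix $(\omega_jI-A)^{-1}=\omega_j^{-1}I+\omega_j^{-2}A$ has norm at most $1/r$, so each $D_j$ is spectral for $A$ by von Neumann's inequality. Since $\sum_j\omega_j=0$, we have $f(A)=nrA$, and therefore $\|f(A)\|=n(1-r)$.

At a point $z$ of $X=D_1\cap\dots\cap D_n$, every term of $f$ has modulus at most $1$, and $|z-\omega_j|<\delta/2$ for at most one $j$. Hence $\|f\|_X\le1+2(n-1)r/\delta$. It follows that $\|f(A)\|>K\|f\|_X$ when $r$ is small enough.
\end{proof}

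The smallest complete constant valid for all intersections of $n$ spectral disks thus lies between $n$ and $n+1$. For $n=2$ it equals $2$ by \cite{puts}. Our argument does not decide whether it equals $n$ for $n\ge3$.

\end{document}
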